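\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xcolor}
\usepackage[colorlinks=true,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cut}{\mathsf{cut}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cycle}{\textnormal{\textsc{cycle}}}

\title{Topological Sorting with Near-Linear Cut Queries:\\A Short Proof by Overshooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cut query to a directed graph reveals how many arcs leave a chosen set of vertices. Khanna, Putterman, and Song recently proved that $O(n\log^3 n)$ such queries suffice, deterministically, to sort an $n$-vertex graph topologically or to conclude that it has a cycle. Their proof maintains residual in-degrees in a lazily updated tree data structure and amortizes the updates node by node.

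We give a shorter proof of the same theorem. Our algorithm is a single loop: it uses binary search to find a vertex whose guessed in-degree is too high, and lowers the guess by a fixed step, even if this overshoots. Correctness rests on one inequality, which every step visibly preserves. The query bound holds because a guess never becomes negative.
\end{abstract}

\section{Introduction}

In the cut-query model of Rubinstein, Schramm, and Weinberg \cite{RSW18}, an algorithm knows the vertex set of a graph $G=(V,E)$ but not its edges. It may name a set $S\subseteq V$ and learn the size of the cut defined by $S$. When $G$ is directed, the answer is the number of arcs from $S$ to $V\setminus S$. About $n^2$ queries determine the whole cut function, and the goal is to solve graph problems with far fewer.

For directed graphs, progress on this goal is recent. Bals, Tinca, and Nazari \cite{BTN26} showed how to sort a directed acyclic graph (DAG) topologically with $O(n\sqrt{n\log n})$ queries. Chakrabarty and Zhao obtained the same bound independently, as reported in \cite{BTN26,KPS26}. At the same time, Khanna, Putterman, and Song \cite{KPS26} achieved $O(n\log^3 n)$ queries. For reachability in general directed graphs, there are now a deterministic $O(n^{9/5}\log n)$-query algorithm \cite{BTN26} and a randomized $\widetilde O(n^{5/3})$-query algorithm \cite{FMS26}.\footnote{An unsigned manuscript claiming $\widetilde O(n^{3/2})$ queries is discussed in \cite{BTN26}, where it is described as unverified.}

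To our knowledge, the argument of \cite{KPS26} is the only previous proof of a near-linear bound for topological sorting. In this work we replace it with a simpler one.

\paragraph{Our Results}

We reprove the main theorem of \cite{KPS26}, with the same hypotheses and the same bound.

\begin{theorem}[Topological ordering and cycle detection]\label{thm:main}
There is a deterministic algorithm that, given cut-query access to any simple loopless directed graph $G$ on $n$ vertices, makes $O(n\log^3 n)$ queries and
\begin{enumerate}
\item[(i)] returns a topological ordering of $G$ if $G$ is acyclic;
\item[(ii)] reports that $G$ has a directed cycle otherwise.
\end{enumerate}
\end{theorem}

As in \cite{KPS26}, reachability follows. We derive it using the linear scan of \cite{BTN26}.

\begin{corollary}\label{cor:reach}
In an $n$-vertex DAG, the set of vertices reachable from a given vertex can be found deterministically with $O(n\log^3 n)$ cut queries.
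\end{corollary}

\paragraph{Technical overview.}
Like the earlier algorithms, we follow Kahn \cite{Kah62} and repeatedly peel a vertex of residual in-degree zero. Three cut queries give the \emph{sum} of the residual in-degrees over any set. The task is therefore to notice, from sums alone, when one of $n$ decreasing counters reaches zero.

Keep a guess for each counter, and call the guess minus the true value the \emph{excess}. If the total excess is positive, a binary search that always enters a half of positive excess finds a guess that is too high. Resetting this guess to the true value may gain only one unit, and so may cost a search for every arc. Instead we lower it by a fixed step $\lambda$, even if it then falls below the true value.

This overshooting is harmless, provided that all searches use the same binary tree, of height $H=\lceil\log_2 n\rceil$. A set in the tree loses $\lambda$ only when a search passes through it, and at that moment its excess is positive. So its excess always stays above $-\lambda$. The complement of a vertex is a disjoint union of at most $H$ sets of the tree. Hence, once the total excess is nonpositive, no single guess is too high by $H\lambda$ or more.

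For counters below $2^i$, we take $H\lambda=2^{i-1}$. Then a counter cannot reach zero without its guess being pushed below $2^{i-1}$. When this happens, the counter itself is known to be below $2^{i-1}$, and we begin to track it at the next smaller scale as well. A counter known to be below $1$ belongs to a source. There are $H$ scales, each guess is lowered at most $2H$ times, and each search costs $O(H)$ queries, for a total of $O(nH^3)$.

\paragraph{Note on earlier ideas.}
From \cite{KPS26} we keep the use of degree sums, the powers-of-two scales, the binary tree on the vertices, and a tolerance of order $2^i/\log n$ at scale $i$. That paper stores a timestamp at each tree node and an offset for each pair of a vertex and an ancestor. It opens nodes recursively and moves vertices between buckets. Its analysis proves the offsets exact, splits the history of a vertex into time intervals along its path, and bounds the openings of each node by a charging argument. Two changes remove all of this: we overshoot along a single path, and a vertex never leaves a scale it has joined. The tree then stores nothing, and no query refers to an earlier stage of the peeling.

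Postponing degree updates during peeling also appears in the communication protocol for degeneracy of Assadi, Ghosh, Loff, Mittal, and Mukhopadhyay \cite{AGLMM24}. Paying a fixed amount to a coordinate that has fallen behind is familiar from the chairman assignment problem \cite{Tij80,CNPTW05} and from cup games \cite{DS87}, where the player sees every coordinate. Our proof is self-contained and uses no result from these papers.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a directed graph on $n\ge2$ vertices with no loops and no parallel arcs; two opposite arcs are allowed. We write $E(X,Y)$ for the set of arcs with tail in $X$ and head in $Y$. A query to $S\subseteq V$ returns $\cut(S)=|E(S,V\setminus S)|$, and only queries are counted. The two lemmas of this section are standard and appear in similar form in \cite{KPS26,BTN26}.

\begin{lemma}[One-way counts]\label{lem:one-way}
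If $X,Y\subseteq V$ are disjoint and $E(Y,X)=\varnothing$, then
\[
  |E(X,Y)|=\cut(X)+\cut(Y)-\cut(X\cup Y).
\]
\end{lemma}

\begin{proof}
The sum $\cut(X)+\cut(Y)$ counts the arcs leaving $X\cup Y$ together with the arcs between $X$ and $Y$. The latter all go from $X$ to $Y$.
\end{proof}

For $P\subseteq V$ and $v\in V$, let the \emph{residual in-degree} $d_P(v)$ be the number of in-neighbors of $v$ outside $P$. It can only decrease as $P$ grows. Call $P$ \emph{closed} if no arc enters it, that is, if $d_P$ vanishes on $P$.

\begin{lemma}[Degree sums]\label{lem:sums}
After $n$ initial queries, $\sum_{v\in X}d_P(v)$ can be computed with three queries, for any closed $P$ and any $X\subseteq V$.
\end{lemma}

\begin{proof}
The initial queries are the in-degrees $d_\varnothing(v)=\cut(V\setminus\{v\})$. Put $Y=X\setminus P$. Since $d_P$ vanishes on $P$, the sum equals $\sum_{v\in Y}d_\varnothing(v)-|E(P,Y)|$. Since $E(Y,P)=\varnothing$, Lemma~\ref{lem:one-way} gives the last term.
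\end{proof}

\section{Topological Sorting by Overshooting}\label{sec:toposort}

We describe and analyze the algorithm in terms of the true residual in-degrees. Cut queries enter only in Section~\ref{subsec:queries}.

\subsection{Scales and guesses}

Let $H=\lceil\log_2 n\rceil$. Split $V$ into two nearly equal halves, and continue recursively down to singletons. This gives a fixed binary tree $\cT$ of height $H$, whose nodes are subsets of $V$ that we call \emph{blocks}.

The algorithm keeps growing sets $S_0,S_1,\ldots,S_H\subseteq V$. Membership in $S_i$ records that the residual in-degree is known to be below $2^i$. The set $S_0$ consists of the peeled vertices, and $d(v)$ always denotes the current value of $d_{S_0}(v)$.

For each \emph{scale} $i\in\{1,\ldots,H\}$ and each vertex $v$, the algorithm also keeps a \emph{guess} $g_i(v)$. It starts at $2^i$ and is lowered in steps of the rational number
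\[
  \lambda_i=2^{i-1}/H .
\]
The \emph{excess} of a set $X\subseteq V$ at scale $i$ is
\[
  e_i(X)=\sum_{v\in X\cap S_i}\bigl(g_i(v)-d(v)\bigr).
\]

\subsection{The algorithm}

\begin{algorithm}[H]
\caption{$\mathsf{SortByOvershooting}(G)$}\label{alg:main}
\begin{algorithmic}[1]
  \State Set $S_H\gets V$ and $S_0,\ldots,S_{H-1}\gets\varnothing$. Set $g_i(v)\gets2^i$ for all scales $i$ and vertices $v$.
  \While{$e_i(V)>0$ for some scale $i$}
    \State Walk from the root of $\cT$ to a leaf $\{v\}$, always entering a child $X$ with $e_i(X)>0$.\label{line:walk}
    \State If $g_i(v)=2^{i-1}$, add $v$ to $S_{i-1}$.\label{line:join}
    \State Set $g_i(v)\gets g_i(v)-\lambda_i$.\label{line:lower}
  \EndWhile
  \State If $S_0=V$, return the order in which the vertices joined $S_0$. Otherwise return \Cycle.
\end{algorithmic}
\end{algorithm}

Excess is additive, so a nonleaf block of positive excess has a child of positive excess, and the walk in line~\ref{line:walk} is possible. The blocks it visits are exactly those containing $v$. In particular $e_i(\{v\})>0$, so at the end of the walk
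\begin{equation}\label{eq:leaf}
  v\in S_i\qquad\text{and}\qquad 0\le d(v)<g_i(v).
\end{equation}
Thus a vertex added to $S_{i-1}$ in line~\ref{line:join} has $d(v)<2^{i-1}$. For $i=1$ this says that \emph{a vertex joins $S_0$ only after all of its in-neighbors have joined}. In particular, $S_0$ is always closed.

\subsection{Correctness}

The following invariant is the heart of the proof.

\begin{lemma}[Bounded overshoot]\label{lem:invariant}
At all times, $e_i(X)>-\lambda_i$ for every scale $i$ and every block $X$.
\end{lemma}

\begin{proof}
Initially every excess is nonnegative, because only $S_H$ is nonempty and $d(v)\le n-1<2^H$.

Line~\ref{line:join} lowers no excess. If $i=1$, it enlarges $S_0$, which can only decrease $d$. If $i>1$, it adds the term $g_{i-1}(v)-d(v)$ to some excesses at scale $i-1$. This term is positive: $d(v)<2^{i-1}$, and $g_{i-1}(v)$ still equals $2^{i-1}$, since by \eqref{eq:leaf} only members of $S_{i-1}$ have their guess lowered at that scale.

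Line~\ref{line:lower} subtracts $\lambda_i$ from $e_i(X)$ for the blocks $X$ containing $v$, and affects no other block or scale. The walk has just visited these blocks, so each had positive excess before the subtraction.
\end{proof}

\begin{lemma}[No source is missed]\label{lem:no-source}
When the loop ends, $d(v)>0$ for every $v\notin S_0$.
\end{lemma}

\begin{proof}
Since $v\in S_H\setminus S_0$, there is a scale $i$ with $v\in S_i\setminus S_{i-1}$. The guess $g_i(v)$ descends from $2H\lambda_i$ in steps of $\lambda_i$. Had it stepped down from $H\lambda_i=2^{i-1}$, line~\ref{line:join} would have put $v$ in $S_{i-1}$. Hence $g_i(v)\ge H\lambda_i$.

The siblings of the nonroot blocks containing $v$ partition $V\setminus\{v\}$. There are between $1$ and $H$ of them, so Lemma~\ref{lem:invariant} gives $e_i(V\setminus\{v\})>-H\lambda_i$. As the loop has ended,
\[
  0\;\ge\;e_i(V)\;=\;g_i(v)-d(v)+e_i(V\setminus\{v\})\;>\;H\lambda_i-d(v)-H\lambda_i\;=\;-d(v).\qedhere
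\]
\end{proof}

\subsection{Query complexity}\label{subsec:queries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each iteration lowers one of the $nH$ guesses. A guess at scale $i$ starts at $2H\lambda_i$ and, by \eqref{eq:leaf}, is lowered only while positive. It is therefore lowered at most $2H$ times, and the loop ends after at most $2nH^2$ iterations.

Since $S_0$ is closed and the algorithm knows the sets $S_i$ and the guesses, Lemma~\ref{lem:sums} evaluates any excess with three queries. The loop condition takes at most $H$ evaluations. So does a walk: at each step, evaluate one child, and enter the other if the value is not positive. Including the initial queries and the last test of the loop condition, the total is at most
\[
  n+2nH^2\cdot6H+3H=O(n\log^3 n).
\]

If $S_0=V$ at the end, then every vertex joined $S_0$ after all of its in-neighbors. So the output is a topological ordering, and $G$ is acyclic. Otherwise, by Lemma~\ref{lem:no-source}, every vertex of the nonempty set $V\setminus S_0$ has an in-neighbor in that set. Walking backward along such arcs must repeat a vertex, so $G$ has a directed cycle.
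\end{proof}

\begin{remark}[Parallel arcs]
Simplicity of $G$ was used only to ensure that in-degrees are below $2^H$. For a loopless multigraph with in-degrees below $2^L$, use scales $1,\ldots,L$ and start from $S_L=V$, keeping the same tree and the same formula for $\lambda_i$. The same proof gives at most $2nHL$ iterations, each with at most $3(L+H)$ queries.
\end{remark}

\section{Single-Source Reachability}\label{sec:reach}

For completeness, we include the scan of Bals, Tinca, and Nazari \cite{BTN26}, which turns an ordering into a reachability algorithm.

\begin{proof}[Proof of Corollary~\ref{cor:reach}]
Let $s$ be the given vertex, and compute a topological ordering by Theorem~\ref{thm:main}. No vertex before $s$ is reachable from $s$. Set $R=\{s\}$ and scan the vertices after $s$ in order, adding $v$ to $R$ whenever $|E(R,\{v\})|>0$. All of $R$ precedes $v$, so Lemma~\ref{lem:one-way} computes this number with three queries.

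A vertex $v\ne s$ is reachable exactly when it has a reachable in-neighbor, and all of its in-neighbors precede it. By induction along the ordering, the final set $R$ is the set of vertices reachable from $s$. The scan uses fewer than $3n$ queries.
\end{proof}

\begin{thebibliography}{AGLMM24}

\bibitem[AGLMM24]{AGLMM24}
Sepehr Assadi, Prantar Ghosh, Bruno Loff, Parth Mittal, and Sagnik Mukhopadhyay.
Polynomial pass semi-streaming lower bounds for $k$-cores and degeneracy.
arXiv:2405.14835, 2024.

\bibitem[BTN26]{BTN26}
Ben Bals, Matei Tinca, and Yasamin Nazari.
Reachability with subquadratic cut queries on directed graphs.
arXiv:2607.26630, version of November 2026.

\bibitem[CNPTW05]{CNPTW05}
Don Coppersmith, Tomasz J. Nowicki, Giuseppe A. Paleologo, Charles Tresser, and Chai Wah Wu.
The optimality of the on-line greedy algorithm in carpool and chairman assignment problems.
IBM Research Report RC23721, 2005.

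\bibitem[DS87]{DS87}
Paul F. Dietz and Daniel D. Sleator.
Two algorithms for maintaining order in a list.
In \emph{Proceedings of the 19th ACM Symposium on Theory of Computing (STOC)}, 1987.

\bibitem[FMS26]{FMS26}
Henry Fleischmann, Sagnik Mukhopadhyay, and Swagato Sanyal.
A simple subquadratic cut query protocol for directed reachability.
arXiv:2611.06906, 2026.

\bibitem[Kah62]{Kah62}
Arthur B. Kahn.
Topological sorting of large networks.
\emph{Communications of the ACM}, 5(11):558--562, 1962.

\bibitem[KPS26]{KPS26}
Sanjeev Khanna, Aaron Putterman, and Junkai Song.
Reachability in directed acyclic graphs with near-linear cut queries.
arXiv preprint, July 2026.

\bibitem[RSW18]{RSW18}
Aviad Rubinstein, Tselil Schramm, and S. Matthew Weinberg.
Computing exact minimum cuts without knowing the graph.
In \emph{9th Innovations in Theoretical Computer Science Conference (ITCS)}, 2018.

\bibitem[Tij80]{Tij80}
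Robert Tijdeman.
The chairman assignment problem.
\emph{Discrete Mathematics}, 32(3):323--330, 1980.

\end{thebibliography}

\end{document}
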